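\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\lct}{\mathrm{lct}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\DeclareMathOperator*{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\title[Minimal exponents of linear systems]{Minimal exponents of linear systems and zeta functions over local fields}
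\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, L\H{o}rincz and Yang proved that the first nontrivial pole of the complex zeta function of $f$ is the negative of the minimal exponent, and that its order is the multiplicity of that root of the reduced Bernstein--Sato polynomial. We compute both invariants from a log resolution when $f$ is a general element of the square of an arbitrary ideal, or of a product of three ideals with the same zero set whose log canonical threshold is not $1$. They are the log canonical threshold and the largest number of divisors computing it that meet. For these linear systems we also prove the analogue of their theorem over every local field of characteristic zero, primes of bad reduction included: the order of the pole is at most the multiplicity, with equality on a nonempty open set of members. The formula for the multiplicity fails for products of two ideals. The proofs rest on a sharp criterion for non-cancellation of the leading pole, expressed by a log canonical condition on the product of the ambient space with itself.
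\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a local field of characteristic zero, with normalized absolute value $|\cdot|$; thus $|z|=z\bar z$ if $K=\C$. For a nonconstant polynomial $f$ on $X=\A^n$ and a test function $\varphi$ on $K^n$, the integral
\[
Z_f(\varphi;s)=\int_{K^n}|f(x)|^s\varphi(x)\,dx,\qquad \Re s>0,
\]
continues meromorphically to $\C$ \cite{Igu}. Put $L(s)=\Gamma(s/2)$ if $K=\R$, $L(s)=\Gamma(s)$ if $K=\C$, and $L(s)=(1-q^{-s})^{-1}$ if $K$ has a residue field with $q$ elements. The smooth points of $f=0$ contribute the poles of $L(s+1)$, so one studies the \emph{reduced zeta function} $\tilde Z_f=Z_f/L(s+1)$. The order of a pole of $\tilde Z_f$ means the largest order attained by some $\varphi$.

Let $b_f(s)$ be the Bernstein--Sato polynomial and $\tilde b_f(s)=b_f(s)/(s+1)$. The largest root of $\tilde b_f(s)$ is $-\tilde\alpha_f$, where $\tilde\alpha_f$ is the \emph{minimal exponent}. Our starting point is the following theorem \cite[Theorem 1.1]{DLY}:
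\begin{equation}\label{eq:DLY}
\text{for $K=\C$, the largest pole of $\tilde Z_f$ is $-\tilde\alpha_f$, and its order is $\mult_{s=-\tilde\alpha_f}\tilde b_f(s)$.}
\end{equation}
It suggests two questions. Can this pole and its order be read off from a log resolution? Does the same statement hold for $p$-adic $K$? The second question contains the strong monodromy conjecture with multiplicities at $-\tilde\alpha_f$, together with its converse.

Both are easy when $\tilde\alpha_f<1$ and $K$ is large enough, because the integrand is positive. When $\tilde\alpha_f>1$, the pole lies beyond the range of convergence and the contributions of different charts of a resolution can cancel. We rule out this cancellation in a large class of linear systems with arbitrary base loci (Theorems \ref{thm:b} and \ref{thm:K}), by means of a general criterion (Theorem \ref{thm:criterion}). We do not settle either question for an arbitrary $f$.

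\subsection{The Bernstein--Sato polynomial}
Let $f_1,\dots,f_\ell\in\C[x_1,\dots,x_n]$ generate a nonzero proper ideal $\fa$, and write
\[
f_y=y_1f_1+\dots+y_\ell f_\ell,\qquad y\in\A^\ell .
\]
Choose a log resolution $\pi:Y\to X$ of $\fa$ that is an isomorphism outside $V(\fa)$, with
\[
\fa\cO_Y=\cO_Y\Bigl(-\sum N_iE_i\Bigr),\qquad K_{Y/X}=\sum(\nu_i-1)E_i .
\]
Let $c=\lct(\fa)=\min\nu_i/N_i$. Let $r$ be the largest number of divisors $E_i$ with $\nu_i/N_i=c$ that have a common point. We call the image in $X$ of a point on $r$ such divisors a \emph{deepest point}.

We consider two cases. In both, generators are chosen for each factor, and $f_1,\dots,f_\ell$ are their products.
\begin{enumerate}
\item[(A)] $\fa=\fb^2$ for an ideal $\fb$.
\item[(B)] $\fa=\fb_1\fb_2\fb_3$, where $c\neq1$ and some deepest point lies on all three $V(\fb_i)$.
\end{enumerate}
The condition on a deepest point holds if the $\fb_i$ have the same zero set. Longer products are covered by grouping the factors.

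\begin{thm}\label{thm:b}
In cases \textup{(A)} and \textup{(B)}, a general member $f=f_y$ satisfies
\[
\tilde\alpha_f=c\qquad\text{and}\qquad \mult_{s=-c}\tilde b_f(s)=r .
\]
\end{thm}

The inequality $\tilde\alpha_f\ge c$ is known for the general member of any ideal; see \cite[Corollary D]{MP} and \cite[\S3]{Mus26}. It can be strict, and describing $\tilde\alpha_f$ by the numerical data of a resolution is a problem discussed in \cite[\S1]{CM}. Musta\c{t}\u{a} asked for the opposite inequality when $\fa$ is a maximal ideal times an ideal contained in it \cite[Question 1.2]{Mus26}. For monomial ideals he deduced it from results of Varchenko, Ehlers--Lo and Saito. The theorem above also determines the multiplicity, which is more delicate: the formula is false for products of two ideals (Example \ref{ex:fail}).

\subsection{Other local fields}
Fix a finitely generated field $F\subseteq\C$ over which the data are defined, including $\pi$, the $E_i$, and a point of $Y$ giving the chosen deepest point. For every prime $p$, such a field embeds in a finite extension of $\Q_p$. By Bertini's theorem there is a dense Zariski open set $U\subseteq\A^\ell_F$ such that, for $y\in U$,
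\[
\mathrm{div}(f_y\circ\pi)=\sum N_iE_i+H_y ,
\]
where $H_y$ is smooth, possibly empty, and transversal to all strata of $\sum E_i$.

\begin{thm}\label{thm:K}
Assume \textup{(A)} or \textup{(B)}, and let $K$ be any local field containing $F$.
\begin{enumerate}
\item For all $y\in U(K)$, the function $\tilde Z_{f_y}$ has no pole with real part $>-c$, and its pole at $-c$ has order at most $r$.
\item For all $y$ in a nonempty open subset of $U(K)$, this order is exactly $r$.
\end{enumerate}
\end{thm}

Part (1) is elementary, and the content lies in (2). Together with Theorem \ref{thm:b}, part (1) bounds the order of the pole by the multiplicity of the root for general members and at every prime, and part (2) shows that the bound is attained. For comparison, the roots that Budur, Shi and Zuo obtain from the log canonical model of an arbitrary hypersurface \cite[Theorem 1.3]{BSZ} all lie in $[-1,0)$, whereas here $c$ can be arbitrarily large. We do not show that the open set in (2) is dense when $K$ is $p$-adic. Weak approximation nevertheless gives the following.

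\begin{corollary}\label{cor:global}
Assume \textup{(A)} or \textup{(B)}, and suppose that $F$ is a number field. Let $\Sigma$ be any finite set of places of $F$. There is a Zariski dense set of $y\in F^\ell$ such that, for $f=f_y$ and all $v\in\Sigma$, the largest real pole of $\tilde Z_f$ over $F_v$ is $-\tilde\alpha_f$, and its order is $\mult_{s=-\tilde\alpha_f}\tilde b_f(s)$.
\end{corollary}

\subsection{A criterion on $X\times X$}
Now let $f_1,\dots,f_\ell$ be arbitrary. On $X\times X$ consider the ideals
\[
\fd=\bigl(f_i(x)-f_i(x')\bigr)_{i}\ \subseteq\ \fs=\bigl(f_i(x),f_i(x')\bigr)_{i}.
\]
The pair $(X\times X,\fs^{2c})$ is log canonical (Lemma \ref{lem:square}). For $x_0\in V(\fa)$ define
\[
\theta(x_0)=\min\bigl\{\theta\in[0,2c]\ \big|\ (X\times X,\fd^{\,2c-\theta}\fs^{\,\theta})\text{ is log canonical at }(x_0,x_0)\bigr\}.
\]

\begin{thm}\label{thm:criterion}
If $\theta(x_0)<1$ at some deepest point $x_0$, then the conclusions of Theorems \ref{thm:b} and \ref{thm:K} hold.
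\end{thm}

The proof studies all members of the linear system at once. This follows Musta\c{t}\u{a} \cite{Mus22}, who showed that $\sum y_if_i(x)$ has minimal exponent $c$ as a function on $X\times\A^\ell$; see also \cite{DP}. The leading Laurent coefficient of $\tilde Z_{f_y}$ at $-c$, viewed as a distribution in $y$, is the Fourier transform of a nonzero positive measure. The difficulty is that it might be supported on the special members. We exclude this by an $L^2$ estimate, in the spirit of Kaufman's energy method for projections \cite{Kau}, together with a uniqueness argument of Agmon and H\"ormander \cite{AH}. The argument is the same for all $K$. Hodge theory enters only through \eqref{eq:DLY}.

\subsection{Monodromy and examples}

\begin{corollary}\label{cor:jordan}
Assume \textup{(A)} or \textup{(B)}, and suppose that $V(\fa)$ is a point. For general $f=f_y$, the monodromy on the reduced cohomology of the Milnor fiber at that point has a Jordan block of size at least $r$ for the eigenvalue $e^{-2\pi ic}$.
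\end{corollary}

\begin{example}
Split the variables into blocks of sizes $d_1,\dots,d_j$. Let $f$ be a general form of multidegree $(k_1,\dots,k_j)$, with all $k_i\ge1$ and $\sum k_i\ge3$. If $c=\min d_i/k_i\ne1$, then $\tilde\alpha_f=c$, and the multiplicity is the number of indices attaining the minimum. For instance, a general trilinear form in three blocks of $d\ge2$ variables has minimal exponent $d$, with multiplicity $3$.
\end{example}

\begin{example}\label{ex:fail}
Let $\fa=(x_1,\dots,x_d)(z_1,\dots,z_d)$ on $\A^{2d}$, so that $c=d$ and $r=2$. A general $f_y$ is a nondegenerate quadratic form, so $\tilde b_{f_y}(s)=s+d$ and the multiplicity is $1$. Theorem \ref{thm:criterion} gives $\theta(0)\geq1$, and Proposition \ref{prop:theta} gives $\theta(0)\le1$. Thus the bound in the criterion is sharp, and two factors do not suffice in (B). The condition $c\ne1$ in (B) is also needed: $\fa=(x_1)(x_2)(x_3)$ has $r=3$, while $\tilde b_{x_1x_2x_3}(s)=(s+1)^2$.
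\end{example}

\subsection*{Outline of the paper}
In \S\ref{sec:res} we collect the estimates that follow from a log resolution. In \S\ref{sec:fourier} we relate the zeta functions of the members to a Fourier transform. In \S\ref{sec:square} we bound $\theta(x_0)$ and turn it into a volume estimate with the exact power of the logarithm. The main results are proved in \S\ref{sec:proofs}.

\subsection*{Convention}
Test functions have compact support, and are smooth or locally constant according to $K$. We put $\|u\|=\max|u_i|$ and
\[
\Phi=(f_1,\dots,f_\ell),\qquad S(x,x')=\max(\|\Phi(x)\|,\|\Phi(x')\|),\qquad D(x,x')=\|\Phi(x)-\Phi(x')\|.
\]
Balls and error terms always refer to $\|\cdot\|$. So a ball of radius $\delta$ in $K$ has volume $\asymp\delta$, also for $K=\C$, where the triangle inequality holds up to a constant.

\section{Log resolutions and local integrals}\label{sec:res}

\begin{lemma}\label{lem:monomial}
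Let $e_j>0$ and $n_j\ge0$, with the $n_j$ not all zero. Put $\lambda=\min e_j/n_j$, and suppose that $m$ indices attain the minimum. For $0<\delta\le1$,
\[
\int_{\|z\|\le1,\ \prod|z_j|^{n_j}\le\delta}\ \prod|z_j|^{e_j-1}\,dz\ \asymp\ \delta^{\lambda}(1+|\log\delta|)^{m-1}.
\]
\end{lemma}

\begin{proof}
Put $w_j=-\log|z_j|$ and $A=|\log\delta|$. Up to a constant, the integral is
\[
\delta^\lambda\int_{w\ge0,\ n\cdot w\ge A}\exp\Bigl(-\lambda(n\cdot w-A)-\sum_j(e_j-\lambda n_j)w_j\Bigr)\,dw,
\]
with a sum over a lattice if $K$ is $p$-adic. The integrand decays exponentially in $n\cdot w-A$ and in each variable with $e_j>\lambda n_j$. The remaining $m-1$ directions range over a simplex whose size is proportional to $A$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\varphi$ be a test function. For $y\in U(K)$, the function $\tilde Z_{f_y}(\varphi;s)$ is holomorphic on $\Re s>-c$, and $(s+c)^r\tilde Z_{f_y}(\varphi;s)$ is holomorphic near $-c$. Both are jointly continuous in $(y,s)$. In particular,
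\[
R_\varphi(y)=\lim_{s\to-c}(s+c)^r\tilde Z_{f_y}(\varphi;s)
\]
is continuous on $U(K)$.
\end{lemma}

\begin{proof}
Near a $K$-point of $Y\times U$, transversality gives analytic coordinates $z$ on $Y$, depending analytically on $y$, in which
\[
f_y\circ\pi=\text{unit}\cdot z_n^{\epsilon}\prod_{i\in I}z_i^{N_i},\qquad
\pi^*dx=\text{unit}\cdot\prod_{i\in I}z_i^{\nu_i-1}\,dz .
\]
Here $I$ indexes the $E_i$ through the point. We have $\epsilon=1$ and $n\notin I$ if $H_y$ passes through it, and $\epsilon=0$ otherwise. The distribution $|z|^{a-1}/L(a)$ on $K$ is entire in $a$. Since $\pi$ is proper, a partition of unity writes $\tilde Z_{f_y}(\varphi;s)$, locally in $y$, as a finite sum of terms
\[
h(y,s)\prod_{i\in I}L(N_is+\nu_i),
\]
with $h$ continuous, and entire in $s$. No factor has a pole in $\Re s>-c$. At most $r$ factors have a pole at $-c$, and these poles are simple.
\end{proof}

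Let $W\to X\times X$ be a log resolution of $\fd\fs$ defined over $F$. For each component $G_j$ of its normal crossing divisor, let $a_j$ be the log discrepancy over $X\times X$. Let $d_j$ and $n_j$ be the orders of $\fd$ and $\fs$ along $G_j$.

\begin{lemma}\label{lem:square}
We have $a_j\ge2cn_j$ for all $j$. At most $2r-1$ divisors with $a_j=2cn_j$ pass through any point.
\end{lemma}

\begin{proof}
Take $K=\C$, and let $V\subseteq\C^n$ be any bounded open set. Lemma \ref{lem:monomial}, applied on $Y$, gives
\[
\vol\{(x,x')\in V^2\mid S\le\delta\}=\vol\{x\in V\mid\|\Phi\|\le\delta\}^2\lesssim\delta^{2c}(1+|\log\delta|)^{2r-2}.
\]
If either assertion failed, the lower bound in Lemma \ref{lem:monomial}, applied in one chart of $W$, would contradict this for large $V$.
\end{proof}

\section{The zeta function and the Fourier transform}\label{sec:fourier}

Fix a nontrivial additive character of $K$, and write $\hat\chi$ for the Fourier transform of a function $\chi$ on $K^\ell$. Let $d^\times t=dt/|t|$. For a Schwartz--Bruhat function $\kappa$ on $K^\ell$, put
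\[
M(\kappa;s)=\int_{K^n}\int_{K^\times}|t|^{-s}\kappa\bigl(t\Phi(x)\bigr)\varphi(x)\,d^\times t\,dx .
\]
For $\Re s<0$ the inner integral is $O(\|\Phi(x)\|^{\Re s})$. Hence $M(\kappa;s)$ converges absolutely and is holomorphic on the strip $-c<\Re s<0$.

\begin{prop}\label{prop:tate}
There is a function $\gamma(s)$, holomorphic on $\Re s<0$, such that for every test function $\chi$ supported in $U(K)$,
\[
M(\hat\chi;s)=\gamma(s)\int\tilde Z_{f_y}(\varphi;s)\chi(y)\,dy,\qquad -c<\Re s<0 .
\]
\end{prop}

\begin{proof}
Let $u\in K^\ell\setminus\{0\}$. The pushforward of $\chi$ under $y\mapsto\langle y,u\rangle$ is a test function on $K$, with Fourier transform $t\mapsto\hat\chi(tu)$. Tate's local functional equation \cite{Tate} for this function reads
\[
\int_{K^\times}|t|^{-s}\hat\chi(tu)\,d^\times t=\frac{\gamma(s)}{L(s+1)}\int|\langle y,u\rangle|^s\chi(y)\,dy,\qquad -1<\Re s<0,
\]
where $\gamma(s)$ is $L(-s)$ times an exponential factor. Put $u=\Phi(x)$ and integrate against $\varphi$. When $-\min(1,c)<\Re s<0$, both double integrals converge absolutely, and Fubini's theorem gives the formula. By Lemma \ref{lem:upper} it extends to the whole strip.
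\end{proof}

The next lemma is a version, for singular hypersurfaces and all local fields, of a uniqueness theorem in \cite{AH}. Write $B_\varrho=\{u\in K^\ell\mid\|u\|\le\varrho\}$.

\begin{lemma}\label{lem:AH}
Let $G\in L^2_{\mathrm{loc}}(K^\ell)$ satisfy $\int_{B_\varrho}|G|^2\lesssim\varrho^\theta$ for $\varrho\ge1$, where $0\le\theta<1$. If $\int G\hat\chi=0$ for every test function $\chi$ supported in $U(K)$, then $G=0$.
\end{lemma}

\begin{proof}
Let $\Delta=K^\ell\setminus U(K)$. Inside a fixed ball, the $\delta$-neighborhood of $\Delta$ has volume $O(\delta)$. This is \cite[\S3, Th\'eor\`eme 8]{Ser} for $p$-adic $K$, and \cite{Won} for $K=\R,\C$.

Let $\chi$ be any test function on $K^\ell$. Smoothing an indicator function at scale $\delta$, we obtain a function $0\le\eta_\delta\le1$ that equals $1$ near $\Delta$ and vanishes outside an $O(\delta)$-neighborhood of $\Delta$. Put $\chi_\delta=\chi\eta_\delta$. By Plancherel's theorem,
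\[
\bigl\|(1+\delta\|u\|)\,\hat\chi_\delta(u)\bigr\|_{L^2}\lesssim\delta^{1/2}.
\]
Indeed, for $p$-adic $K$ the function $\hat\chi_\delta$ is supported in a ball of radius $O(1/\delta)$. For $K=\R$ the first derivatives of $\chi_\delta$ are $O(1/\delta)$, and for $K=\C$ the second derivatives are.

The hypothesis applies to $\chi-\chi_\delta$. Using the Cauchy--Schwarz inequality on $B_{1/\delta}$ and on the dyadic shells outside it, we get
\[
\Bigl|\int G\hat\chi\Bigr|=\Bigl|\int G\hat\chi_\delta\Bigr|\lesssim\sum_{j\ge0}(2^j/\delta)^{\theta/2}\,2^{-j}\delta^{1/2}\lesssim\delta^{(1-\theta)/2}.
\]
Letting $\delta\to0$ shows that the tempered distribution $G$ has zero Fourier transform.
\end{proof}

\section{Estimates on $X\times X$}\label{sec:square}

\subsection{Products of ideals}

\begin{prop}\label{prop:theta}
Suppose that $\fa=\fb_1\cdots\fb_m$, that the $f_i$ are the products of chosen generators of the factors, and that $x_0\in V(\fb_i)$ for all $i$. Then
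\[
\theta(x_0)\le\max\{0,\ m-1-(m-2)c\}.
\]
If $m=2$ and $\fb_1=\fb_2$, with the same generators, then $\theta(x_0)=0$.
\end{prop}

Taking $m=1$ shows that $\theta(x_0)\le c$ for every linear system.

\begin{proof}
We work over $K=\C$. Let $b_i$ be the vector of generators of $\fb_i$, so that $\Phi=b_1\otimes\dots\otimes b_m$ and $\|\Phi\|=\prod\|b_i\|$. Fix $0<c'<c$.

We use the semicontinuity theorem of Demailly and Koll\'ar \cite[Main Theorem 0.2]{DK}. It says that if plurisubharmonic functions $\psi$ converge in $L^1_{\mathrm{loc}}$ to $\psi_0$, and $c'$ is less than the singularity exponent of $\psi_0$ at $x_0$, then $e^{-2c'\psi}\to e^{-2c'\psi_0}$ in $L^1$ on a neighborhood $V$ of $x_0$. It follows that $\int_V\prod\|b_i-\beta_i\|^{-c'}$ is bounded uniformly for all sufficiently small constant vectors $\beta_i$. By Chebyshev's inequality,
\begin{equation}\label{eq:ball}
\vol\{x\in V\mid\|b_i(x)-\beta_i\|\le\varepsilon_i\text{ for all }i\}\lesssim(\varepsilon_1\cdots\varepsilon_m)^{c'}.
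\end{equation}
Shrink $V$ so that the $b_i$ are very small on it. For $0<\sigma\le1$ and $\rho>0$, let $A(\sigma,\rho)$ be the volume of the set of $(x,x')\in V^2$ with $\sigma/2<S\le\sigma$ and $D\le\rho\sigma$. We claim that, for bounded $\rho$,
\begin{equation}\label{eq:A}
A(\sigma,\rho)\lesssim\sigma^{2c'}(1+|\log\sigma|)^{m-1}\rho^{\,mc'-(m-1)}.
\end{equation}

The possible $x$ form a set of volume $O(\sigma^{c'})$, and so do the possible $x'$. This proves the claim when $\rho$ is bounded below. Assume that $\rho$ is small, so that $\|\Phi(x)\|\asymp\|\Phi(x')\|\asymp\sigma$, and fix $x$. Sort the possible $x'$ by the dyadic sizes $\varepsilon_i$ of the $\|b_i(x')\|$. Since $\varepsilon_i\le1$ and $\prod\varepsilon_i\asymp\sigma$, there are $O((1+|\log\sigma|)^{m-1})$ classes.

Within one class, rescale each $b_i(x')$ by a fixed scalar so that its norm is $\asymp1$. Any two of the resulting tuples $(w_i)$ and $(w_i')$ satisfy
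\[
w_1'\otimes\dots\otimes w_m'=w_1\otimes\dots\otimes w_m+O(\rho).
\]
Fix $(w_i)$, choose bounded linear forms $l_i$ with $l_i(w_i)=1$, and put $\lambda_i=l_i(w_i')$. Applying all the $l_i$ gives $\prod\lambda_i=1+O(\rho)$, so $|\lambda_i|\asymp1$. Applying all but one of them gives $w_i'=\lambda_iw_i+O(\rho)$. Thus $(w_i')$ is determined up to $O(\rho)$ by $\lambda_1,\dots,\lambda_{m-1}$, and the tuples are covered by $O(\rho^{-(m-1)})$ balls of radius $O(\rho)$. By \eqref{eq:ball}, each ball accounts for a set of $x'$ of volume $O((\rho^m\sigma)^{c'})$. This proves \eqref{eq:A}.

If $\Phi=b\otimes b$, then $\Phi(x')-\Phi(x)$ is the symmetric product of $b(x')-b(x)$ and $b(x')+b(x)$. One of these vectors has norm $\gtrsim\|b(x)\|$, so the other has norm $O(\rho\|b(x)\|)$. Two balls now suffice, and $A(\sigma,\rho)\lesssim\sigma^{2c'}\rho^{2c'}$.

Put $e=mc-(m-1)$ in general, and $e=2c$ for a square. If $e\le0$ there is nothing to prove. Otherwise, sum over dyadic $\sigma$ and $\rho$, using $D\lesssim S$ and taking $c'$ close to $c$. We find that $D^{-a}S^{-a'}$ is integrable near $(x_0,x_0)$ whenever $0\le a<e$, $a'\ge0$ and $a+a'<2c$. So $\fd^a\fs^{a'}$ is log canonical there. Log canonicity is a closed condition on the exponents, so we may take $a=\min(e,2c)$ and $a'=2c-a$. Hence $\theta(x_0)\le\max(0,2c-e)$.
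\end{proof}

\subsection{The power of the logarithm}
Estimate \eqref{eq:A} loses a small power of $\sigma$, which is too much to detect the order of a pole. The next proposition removes this loss at the price of slightly increasing $\theta$. It holds over every $K$.

\begin{prop}\label{prop:energy}
Let $x_0\in V(\fa)(K)$ and $\theta(x_0)<\theta<2c$. There is a neighborhood $V$ of $x_0$ in $K^n$ such that, for all $\sigma,\delta>0$,
\[
\vol\{(x,x')\in V^2\mid S\le\sigma,\ D\le\delta\}\lesssim\delta^{\,2c-\theta}\sigma^{\theta}\bigl(1+\log^+(1/\sigma)\bigr)^{2r-2}.
\]
\end{prop}

\begin{proof}
Choose a compact $V$ such that $V^2$ lies in the Zariski open set where the pair with parameter $\theta(x_0)$ is log canonical. For a divisor $G_j$ meeting the preimage of $V^2$, the affine function
\[
\vartheta\longmapsto a_j-(2c-\vartheta)d_j-\vartheta n_j
\]
is nonnegative at $\vartheta=\theta(x_0)$. It is nonnegative at $\vartheta=2c$ by Lemma \ref{lem:square}. So it is nonnegative at $\theta$, and it vanishes there only if it vanishes identically.

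Put $e_j=a_j-(2c-\theta)d_j$. We have shown that $e_j\ge\theta n_j$, and that equality forces $a_j=2cn_j$. In particular $e_j>0$. By Lemma \ref{lem:square}, equality holds for at most $2r-1$ divisors through any point. Lemma \ref{lem:monomial}, applied in finitely many charts of $W(K)$, gives
\[
\int_{V^2\cap\{S\le\sigma\}}D^{-(2c-\theta)}\,dx\,dx'\lesssim\sigma^\theta\bigl(1+\log^+(1/\sigma)\bigr)^{2r-2}
\]
for $\sigma\le1$. This also holds for $\sigma\ge1$, because the integral over all of $V^2$ is finite. Now apply Chebyshev's inequality.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{The leading coefficient}

\begin{prop}\label{prop:nonzero}
Let $x_0$ be the chosen deepest point, and suppose that $\theta(x_0)<1$. Let $\varphi\ge0$ be a test function supported sufficiently near $x_0$, with $\varphi(x_0)>0$. Then $R_\varphi$ is not identically zero on $U(K)$.
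\end{prop}

\begin{proof}
Since $\theta(x_0)\le c$, we can choose $\theta$ with $\theta(x_0)<\theta<\min(1,2c)$. Assume that $\varphi$ is supported in the set $V$ of Proposition \ref{prop:energy}. Fix an even test function $\beta\ge0$ on $K^\ell$ with $\beta(0)>0$. For $t\in K^\times$ and real $s\in(-c,-c/2]$, define nonnegative functions on $K^\ell$ by
\[
g_t(u)=\int\beta\bigl(u-t\Phi(x)\bigr)\varphi(x)\,dx,\qquad
G_s(u)=(s+c)^r\int_{K^\times}|t|^{-s}g_t(u)\,d^\times t .
\]
The constants below do not depend on $s$.

We first bound $G_s$ from above. Let $\varrho\ge1$. The integral
\[
\int_{B_\varrho}\beta(u-t\Phi(x))\,\beta(u-t\Phi(x'))\,du
\]
is bounded, and it vanishes unless $S\lesssim\varrho/|t|$ and $D\lesssim1/|t|$. For $|t|\ge1$, Proposition \ref{prop:energy} therefore gives
\[
\|g_t\|_{L^2(B_\varrho)}\lesssim\varrho^{\theta/2}\,|t|^{-c}(1+\log|t|)^{r-1}.
\]
For $|t|\le1$ this norm is bounded. Since
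\[
\int_{|t|\ge1}|t|^{-s-c}(1+\log|t|)^{r-1}\,d^\times t\lesssim(s+c)^{-r},
\]
Minkowski's inequality yields
\begin{equation}\label{eq:upper}
\int_{B_\varrho}G_s^2\lesssim\varrho^\theta .
\end{equation}

Next we bound $G_s$ from below. The integral $\int_{B_1}\beta(u-v)\,du$ is bounded below by a positive constant for small $v$. Restricting to those $t$ for which $t\Phi(x)$ is small, we get
\begin{equation}\label{eq:lower}
\int_{B_1}G_s\gtrsim(s+c)^r\int\|\Phi(x)\|^s\varphi(x)\,dx\gtrsim1 .
\end{equation}
For the second inequality, restrict the integral to a chart of $Y(K)$ around a point over $x_0$ lying on $r$ divisors with $\nu_i=cN_i$. Each of these contributes a factor $\asymp(s+c)^{-1}$.

By \eqref{eq:upper}, there is a sequence $s_j\to-c$ along which $G_{s_j}$ converges weakly in $L^2(B_\varrho)$ for every $\varrho$. The limit $G$ satisfies \eqref{eq:upper}, and $G\ne0$ by \eqref{eq:lower}. The uniform bound \eqref{eq:upper} also gives $\int G_{s_j}\kappa\to\int G\kappa$ for every Schwartz--Bruhat function $\kappa$.

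Let $\chi$ be a test function supported in $U(K)$, and let $\check\beta$ be the inverse Fourier transform of $\beta$. Then $\beta*\hat\chi$ is the Fourier transform of $\check\beta\chi$, which is again a test function supported in $U(K)$. Proposition \ref{prop:tate} and Lemma \ref{lem:upper} give
\[
\int G\hat\chi=\lim_j\,(s_j+c)^rM(\beta*\hat\chi;s_j)=\gamma(-c)\int R_\varphi(y)\check\beta(y)\chi(y)\,dy .
\]
If $R_\varphi$ vanished identically, Lemma \ref{lem:AH} would give $G=0$, a contradiction.
\end{proof}

\subsection{Poles and roots}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Conclusion (1) of Theorem \ref{thm:K} is Lemma \ref{lem:upper}. Conclusion (2) holds on $\{R_\varphi\ne0\}$, which is open by Lemma \ref{lem:upper} and nonempty by Proposition \ref{prop:nonzero}.

Take $K=\C$. For $y$ in this open set, the largest pole of $\tilde Z_{f_y}$ is $-c$, and it has order $r$. By \eqref{eq:DLY}, we have $\tilde\alpha_{f_y}=c$ and $\mult_{s=-c}\tilde b_{f_y}(s)=r$. Polynomials of bounded degree have finitely many Bernstein--Sato polynomials, each attained on a constructible set \cite{Ley}. So $b_{f_y}(s)$ is constant on a dense Zariski open subset of $\C^\ell$. This subset meets $\{R_\varphi\ne0\}$, which gives the conclusion of Theorem \ref{thm:b}.
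\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:b} and \ref{thm:K}]
In case (A), every deepest point lies on $V(\fb)$, and Proposition \ref{prop:theta} gives $\theta(x_0)=0$. In case (B) with $c>1$, the same proposition with $m=3$ gives $\theta(x_0)\le\max(0,2-c)<1$. If $c<1$, the case $m=1$ gives $\theta(x_0)\le c<1$. In each case Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:global}]
For $v\in\Sigma$, let $\Omega_v\subseteq U(F_v)$ be the open set of Theorem \ref{thm:K}(2). Let $U'\subseteq U$ be any dense Zariski open set, defined over $F$, on which the conclusion of Theorem \ref{thm:b} holds. Each $\Omega_v\cap U'(F_v)$ is nonempty and open. By weak approximation, some $y\in U'(F)$ lies in all of them, and it has the required property. Since $U'$ can be shrunk at will, these $y$ are Zariski dense.
\end{proof}

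\begin{proof}[Proof of Corollary \ref{cor:jordan}]
For general $y$, the hypersurface $f_y=0$ is smooth outside the point $V(\fa)$. So its vanishing cycles are the reduced cohomology of the Milnor fiber at that point. By \cite[\S5.2]{DLY}, the multiplicity $\mult_{s=-\tilde\alpha_f}\tilde b_f(s)$ is the least $k$ such that $N^k$ kills the lowest Hodge piece of the vanishing cycles for the eigenvalue $e^{-2\pi i\tilde\alpha_f}$. Here $N$ is the logarithm of the unipotent part of the monodromy. Theorem \ref{thm:b} therefore gives $N^{r-1}\ne0$ on this generalized eigenspace.
\end{proof}

\end{document}
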